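\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{corIntro}[thmIntro]{Corollary}
\theoremstyle{definition}
\newtheorem{dfnIntro}[thmIntro]{Definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{ntn}[lma]{Notation}
\newtheorem{exa}[lma]{Example}
\newtheorem{qst}[lma]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A characterization of zero-product balanced algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15A86; Secondary 13N05, 16D30, 16N60, 16U99}

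\begin{document}

\begin{abstract}
We show that a unital algebra over a field is zero-product balanced (equivalently, zero product determined) if and only if every commutator is a sum of square-zero elements and zero-products separate its ideals in a suitable sense. The same holds for every nonunital algebra whose proper ideals lie in prime ideals. For commutative, reduced algebras the criterion becomes the theorem of Gardella and Thiel, and for finite-dimensional algebras it becomes that of Bre\v{s}ar.

Over an arbitrary Noetherian base ring one further condition is needed, and this yields a characterization of all unital, zero-product balanced rings. We also show that every simple Noetherian ring that is not a domain is zero-product balanced.
\end{abstract}

\maketitle

\section{Introduction}

An algebra $A$ over a unital, commutative ring $K$ is \emph{zero-product balanced} if every bilinear map $\varphi$ on $A\times A$ that vanishes on pairs with product zero satisfies $\varphi(ab,c)=\varphi(a,bc)$ for all $a,b,c\in A$. This notion was introduced by Gardella and Thiel \cite{GT}. For unital algebras it agrees with that of a zero product determined algebra \cite{BGS,BreBook}. Under mild assumptions, it forces surjective, zero-product preserving, linear maps on $A$ to be weighted homomorphisms \cite[Theorem~4.4]{GT}. The following question is posed in \cite{GT}:

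\begin{center}
Which algebras are zero-product balanced?
\end{center}

Every algebra generated by idempotents is an example; see \cite{Bre12} and \cite[Proposition~3.6]{GT}. Over a field, Bre\v{s}ar proved the converse for unital, finite-dimensional algebras \cite[Theorem~3.7]{Bre16}. Hu and Xiao \cite{HX} gave a module-theoretic version that also covers certain semiperfect algebras, and Jia and Xiao \cite{JX} recently obtained a Jordan analogue. The main theorem of Gardella and Thiel \cite[Theorem~7.3]{GT} gives the converse for commutative, reduced algebras over a field. Idempotents cannot provide the general answer, since matrices over $C_0((0,1])$ form a zero-product balanced algebra without nonzero idempotents \cite[Section~3]{GT}.

In this paper we answer the question for all unital algebras over Noetherian base rings, and for a large class of nonunital algebras over fields. The answer uses the following notion.

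\begin{dfnIntro}\label{dfn:Barrier}
A \emph{barrier} in a $K$-algebra $A$ is a pair $(L,R)$, consisting of a proper left ideal and a proper right ideal, such that $uv=0$ implies $u\in L$ or $v\in R$. It is \emph{two-sided} if $L$ and $R$ are ideals. It is \emph{trivial} if $ab\otimes c$ and $a\otimes bc$ have the same image in $A/L\otimes_K A/R$, for all $a,b,c\in A$.
\end{dfnIntro}

For a unital algebra over a field, the trivial barriers are just the pairs $(\ker\chi,\ker\chi)$ with $\chi$ a character; see Lemma~\ref{prp:Trivial}.

We say that $A$ has \emph{enough primes} if every proper ideal is contained in a prime ideal. This holds for unital algebras and for simple algebras. It also holds for Banach algebras with a bounded approximate identity, such as $C^*$-algebras. Indeed, each element of such an algebra can be written as $a^ny_n$ for all $n$ with a fixed $a$, by \cite{AS}, so there are no nonzero nil quotients.

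\begin{thmIntro}[\ref{prp:Field}]\label{thm:IntroField}
An algebra over a field that has enough primes is zero-product balanced if and only if
\begin{enumerate}
\item every commutator is a sum of square-zero elements, and
\item every two-sided barrier is trivial.
\end{enumerate}
\end{thmIntro}

The necessity of~(1) is \cite[Theorem~5.3]{GT}, and that of~(2) is immediate. The content of the theorem is that these two conditions suffice. In the following classes, (2) alone is equivalent to being generated by idempotents. This contains the theorems of Gardella--Thiel and of Bre\v{s}ar, and it removes the commutativity assumption from the former, as well as reducedness in the unital case.

\begin{thmIntro}[\ref{prp:Idempotents}]
Let $A$ be an algebra over a field that is reduced, or unital and commutative, or a unital exchange ring. Then $A$ is zero-product balanced if and only if it is generated by idempotents.
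\end{thmIntro}

We then remove the assumption that $K$ is a field. The case $K=\ZZ$ of the next result characterizes the unital, zero-product balanced rings.

\begin{thmIntro}[\ref{prp:Noetherian}]\label{thm:IntroNoeth}
A unital algebra $A$ over a Noetherian ring $K$ is zero-product balanced if and only if it satisfies (1) and (2) above, and
\begin{enumerate}
\item[(3)] the largest commutative quotient of $A$ has no nonzero K\"ahler differentials over $K$.
\end{enumerate}
\end{thmIntro}

\begin{corIntro}[\ref{prp:CommRings}]
A unital, commutative ring is zero-product balanced if and only if each of its localizations at a prime ideal is of the form $\QQ$, $\ZZ_{(p)}$ or $\ZZ/p^n\ZZ$.
\end{corIntro}

Chebotar, Lee and Puczy\l owski \cite{CLP} showed that commutators in a simple ring with a nontrivial idempotent are sums of nilpotent elements, and that a zero divisor in place of the idempotent is not enough. For square-zero elements we find the exact condition.

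\begin{thmIntro}[\ref{prp:Simple}, \ref{prp:Goldie}]
For a noncommutative, simple algebra over a field, the following are equivalent: it is zero-product balanced; every commutator is a sum of square-zero elements; it has no barrier. These conditions hold for every unital, simple Noetherian ring that is not a domain.
\end{thmIntro}

Section~\ref{sec:Examples} shows that none of the conditions (1)--(3) can be omitted, and that Theorem~\ref{thm:IntroField} fails without enough primes. We do not treat non-Noetherian base rings, nor nonunital algebras over base rings other than fields.

The key step is the identity in Proposition~\ref{prp:Key}. It starts from conjugation by $1+x$ with $x^2=0$, a classical device in the study of invariant submodules \cite{Ami}. Condition~(1) and the assumption that proper ideals lie in prime ideals are used in that context by Gardella, Lee and Thiel \cite{GLT}. The bimodule maps in Section~\ref{sec:Simple} are constructed as in Martindale's work \cite{Mar}.

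\subsection*{Conventions}
Algebras are associative and need not be unital. Ideals are two-sided unless stated otherwise, all one-sided ideals are $K$-submodules, and prime ideals are proper. We write $A^1$ for $A$ if $A$ is unital, and for $K\oplus A$ otherwise. Products of subsets denote linear spans, and $\gen{a}:=A^1aA^1$. A \emph{zero pair} is a pair $(u,v)\in A\times A$ with $uv=0$, and $Z_2(A)\subseteq A\otimes_KA$ is the span of the tensors $u\otimes v$ of zero pairs. Thus $A$ is zero-product balanced if and only if $ab\otimes c-a\otimes bc\in Z_2(A)$ for all $a,b,c\in A$. This property passes to quotients \cite[Proposition~2.15]{GT}.

\section{Barriers and idempotents}
\label{sec:Barriers}

In this section we record the necessary conditions, describe the trivial barriers, and show that in several classes their triviality already produces idempotents.

\begin{lma}\label{prp:Necessary}
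Let $A$ be a zero-product balanced $K$-algebra. Then every barrier in $A$ is trivial. If $A=A^2$, then every commutator is a sum of square-zero elements.
\end{lma}
\begin{proof}
If $(L,R)$ is a barrier, then $Z_2(A)$ maps to zero in $A/L\otimes_KA/R$. The second statement is contained in \cite[Theorem~5.3]{GT}.
\end{proof}

An algebra with enough primes satisfies $A=A^2$, since no prime ideal contains $A^2$.

\begin{lma}\label{prp:Trivial}
Let $\fq$ be a maximal ideal of $K$, set $k:=K/\fq$, and let $(L,R)$ be a barrier in $A$ with $\fq A\subseteq L\cap R$. Then $(L,R)$ is trivial if and only if there is a $K$-algebra homomorphism $\chi\colon A\to k$, possibly zero, such that
\[
ab-\chi(b)a\in L \quad\text{and}\quad ba-\chi(b)a\in R \qquad (a,b\in A).
\]
In this case, if one of $L,R$ is a prime ideal, then it equals $\ker\chi$. If $A$ is unital, then $L=R=\ker\chi$.
\end{lma}
Here $\chi(b)a$ is understood modulo $\fq A$.
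\begin{proof}
The backward implication is clear. Assume that the barrier is trivial. Choose $c\notin R$ and a $k$-linear functional $g$ on $A/R$ with $g(c)=1$, and set $\chi(b):=g(bc)$. Applying $\mathrm{id}\otimes g$ to $ab\otimes c=a\otimes bc$ gives $ab-\chi(b)a\in L$. Hence, for $a_0\notin L$, the tensor $a_0\otimes(ba-\chi(b)a)$ vanishes in $A/L\otimes_kA/R$, and so $ba-\chi(b)a\in R$. Modulo $L$ we have $\chi(bb')a_0\equiv a_0bb'\equiv\chi(b)\chi(b')a_0$, so $\chi$ is multiplicative.

If $L$ is prime, then $A\ker\chi\subseteq L$ gives $\ker\chi\subseteq L$. Since $L$ is proper and $A/\ker\chi$ has dimension at most one, equality follows. The same argument applies to $R$. In the unital case take $a=1$.
\end{proof}

Barriers in a quotient of $A$ pull back to barriers in $A$, so triviality of all two-sided barriers passes to quotients.

We use the following facts about unital exchange rings from \cite{Nic}: their quotients are exchange rings, idempotents lift modulo every ideal, and an exchange ring with only trivial idempotents is local. Unital, finite-dimensional algebras are exchange rings.

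\begin{thm}\label{prp:Idempotents}
Let $K$ be a field, and let $A$ be a $K$-algebra that is reduced, or unital and commutative, or a unital exchange ring. Then the following are equivalent:
\begin{enumerate}
\item $A$ is zero-product balanced;
\item every two-sided barrier in $A$ is trivial;
\item $A$ is generated by idempotents.
\end{enumerate}
\end{thm}
\begin{proof}
By \cite[Proposition~3.6]{GT} and Lemma~\ref{prp:Necessary}, (3) implies~(1) and (1) implies~(2). Assume~(2).

First let $A$ be commutative, and either unital or reduced, and let $b\in A$. Given a prime ideal $Q$, the elements annihilated by some element outside $Q$ form an ideal $L\subseteq Q$, and $(L,Q)$ is a barrier. By Lemma~\ref{prp:Trivial}, there are $s\notin Q$ and $\lambda\in K$ with $sb=\lambda s$. Thus the ideal $S$ spanned by $\{s\in A: sb\in Ks\}$ lies in no prime ideal.

If $A$ is unital, then $1\in S$, so $\prod_i(b-\lambda_i)=0$ for some distinct $\lambda_i\in K$. If $A$ is reduced, then $S$ contains a power of $b$, and we get $b\prod_i(b-\lambda_i)=0$ for some distinct, nonzero $\lambda_i$. In both cases, Lagrange interpolation writes $b$ as a linear combination of idempotents.

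Next let $A$ be any reduced algebra. By \cite[Theorem~12.7]{Lam}, applied to $A^1$, the prime ideals $Q$ for which $A/Q$ has no zero divisors intersect in zero. For each of them $(Q,Q)$ is a barrier, so $A/Q\cong K$. Hence $A$ is commutative, and the first case applies.

Finally let $A$ be a unital exchange ring. We use Bre\v{s}ar's reduction: the ideal $I$ generated by all $[e,a]$, with $e$ idempotent, lies in the subalgebra generated by the idempotents \cite[Lemma~3.1]{Bre16}. Since idempotents lift, it suffices to show that $B:=A/I$ is spanned by idempotents, and all idempotents of $B$ are central.

Let $b\in B$, let $Q$ be a maximal ideal of $B$, and let $L$ be the ideal generated by the idempotents in $Q$. Then $B/L$ has only trivial idempotents, so it is local with radical $Q/L$. Therefore $(L,Q)$ is a barrier, and $B/L\cong K$. It follows that $sb\in Ks$ for some central idempotent $s\notin Q$. As $Q$ varies, these idempotents generate the unit ideal, and we conclude as in the unital, commutative case.
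\end{proof}

\section{Weakly transferrable elements}
\label{sec:Weak}

This section contains the main computation and its consequences at a single prime ideal. Throughout, $K$ is a unital, commutative ring and $A$ is a $K$-algebra. The following is a weakening of the notion of a transferrable element from \cite[Section~3]{GT}.

\begin{dfn}
An element $x\in A$ is \emph{weakly transferrable} if $ux\otimes v-u\otimes xv\in Z_2(A)$ for every zero pair $(u,v)$.
\end{dfn}

These elements form a $K$-submodule of $A$.

\begin{lma}\label{prp:SquareZero}
Every square-zero element is weakly transferrable.
\end{lma}
\begin{proof}
Let $x^2=0$ and $uv=0$. Then $(u-ux,v+xv)$ and $(ux,xv)$ are zero pairs, and
\[
u\otimes xv-ux\otimes v=(u-ux)\otimes(v+xv)-u\otimes v+ux\otimes xv. \qedhere
\]
\end{proof}

\begin{lma}\label{prp:Transfer}
Assume that all commutators in $A$ are weakly transferrable. Let $\varphi$ be a zero-product preserving, bilinear map on $A\times A$, and let $(u,v)$ be a zero pair. Then $\varphi(uy,v)=\varphi(u,yv)$ for all $y\in\gen{u}+\gen{v}$.
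\end{lma}
\begin{proof}
The equation holds if $y$ is a commutator. If $y\in vA^1$ or $y\in A^1u$, then $uyv=0$, so both sides vanish. Now use that $avb=[a,vb]+vba$ and $aub=[au,b]+bau$ for $a,b\in A^1$.
\end{proof}

\begin{ntn}\label{ntn:M}
We consider the $A^1$-bimodule $M:=(A^1\otimes_KA^1)/Z_2(A)$, with the action $a(b\otimes c)d=ab\otimes cd$. Let $m\in M$ be the class of $1\otimes1$. Define a derivation $\delta\colon A\to M$ by $\delta(a):=ma-am$, and set $\Delta:=A\delta(A)A$. Since $a\delta(b)c$ is the class of $a\otimes bc-ab\otimes c$, the algebra $A$ is zero-product balanced if and only if $\Delta=0$.

Let $W$ be the set of $w\in M$ such that $uwv=0$ for all zero pairs $(u,v)$. Then $m\in W$. For $w\in W$, the map $(a,b)\mapsto awb$ preserves zero-products. Hence $[w,x]:=wx-xw$ belongs to $W$ whenever $x$ is weakly transferrable.
\end{ntn}

\begin{prp}\label{prp:Key}
Assume that all commutators in $A$ are weakly transferrable. Let $(u,v)$ and $(u',v')$ be zero pairs. Then
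\[
u\,\delta(\gen{v})\,v=0 \quad\text{and}\quad u\,\delta(\gen{v})\,v'\,\gen{v}^2\gen{u'v}=0.
\]
\end{prp}
\begin{proof}
By Lemma~\ref{prp:Transfer}, we have
\begin{equation}\label{eq:W}
uwyv=uywv \qquad (w\in W,\ y\in\gen{v}).
\end{equation}
For $w=m$, this is the first equation. For $y,z\in\gen{v}$, set $B(y,z):=u\delta(y)zv$. Since $u\delta(yz)v=0$, we also have $B(y,z)=-uy\delta(z)v$.

\textbf{Claim:} \emph{We have $B(y,z)=-B(z,y)$.}

It suffices to consider $y=[a,vb]$ and $y=vb$, with $a,b\in A^1$. In the first case $\delta(y)\in W$, and \eqref{eq:W} gives
\[
B(y,z)=u\delta(y)zv=uz\delta(y)v=-B(z,y).
\]
In the second case $u\delta(y)=umvb-uvbm=0$, so $B(y,z)=0$. Also $B(z,y)=u\delta(z)v\,bv=0$. This proves the claim.

Let $b\in A^1$. By definition $B(z,yvb)=B(z,y)\,bv$, so the claim gives
\[
B(yvb,z)=B(y,z)\,bv.
\]
We apply this with $bu'$ in place of $b$, and $v'z$ in place of $z$. For every $t\in A$ we have $\delta(tu')v'=mtu'v'-tu'mv'=0$. Therefore
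\[
0=B(yvbu',v'z)=B(y,v'z)\,bu'v=u\,\delta(y)\,v'\,zvb\,u'v .
\]
The elements $zvb\,u'v\,c$, with $z\in\gen{v}$ and $b,c\in A^1$, span $\gen{v}^2\gen{u'v}$.
\end{proof}

Given a prime ideal $Q$ of $A$, let $L_Q$ be the left ideal generated by all $u$ that occur in a zero pair $(u,v)$ with $v\notin Q$. Let $R_Q$ be the right ideal generated by all $v$ that occur in a zero pair $(u,v)$ with $u\notin Q$. We call an ideal \emph{$Q$-large} if it is not contained in $Q$. Products of $Q$-large ideals are $Q$-large.

\begin{prp}\label{prp:Local}
Assume that $A$ has enough primes, that all commutators are weakly transferrable, and that all two-sided barriers are trivial. Let $\fq$ be a maximal ideal of $K$, set $k:=K/\fq$, and let $Q$ be a prime ideal containing $\fq A$. Then:
\begin{enumerate}
\item $L:=L_Q+\fq A$ and $R:=R_Q+\fq A$ are two-sided ideals.
\item Either $L=R=A$, or $Q$ is the kernel of a nonzero homomorphism $\chi\colon A\to k$. In the second case $L,R\subseteq Q$, and
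\[
ab-\chi(b)a\in L \quad\text{and}\quad ba-\chi(b)a\in R \qquad (a,b\in A).
\]
\item Given a zero pair $(u,v)$ with $v\notin Q$, and given $c\in A$, there are $r\in\fq A$ and a $Q$-large ideal $J$ such that $u\,\delta(\gen{v})\,(c-r)\,J=0$.
\end{enumerate}
\end{prp}
\begin{proof}
Call a zero pair $(u',v')$ \emph{admissible} if $u'\notin Q$.

(1). By symmetry it suffices to treat $R$. The map $\varphi(a,b):=(a+Q)\otimes(b+R)$, with values in $A/Q\otimes_kA/R$, preserves zero-products. For an admissible pair $(u',v')$ and $y\in\gen{u'}+\gen{v'}$, Lemma~\ref{prp:Transfer} gives $\varphi(u',yv')=\varphi(u'y,v')=0$, and thus $yv'\in R$. Hence $R$ contains the ideal
\[
H:=\fq A+\sum_{(u',v')\text{ admissible}}\big(\gen{u'}+\gen{v'}\big)\gen{v'}.
\]

Fix an admissible pair $(u',v')$, and suppose that $H+\gen{u'}$ lies in a prime ideal $P$. For every admissible pair $(u'',v'')$ we have $\gen{v''}^2\subseteq P$, so $v''\in P$. Thus $(Q,P)$ is a two-sided barrier, and $P=Q$ by Lemma~\ref{prp:Trivial}. This contradicts $u'\in P\setminus Q$. Since $A$ has enough primes, we obtain $A=H+\gen{u'}$. Therefore $Av'\subseteq H\subseteq R$, which proves~(1).

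(2). If $L\neq A$, then $(L,Q)$ is a two-sided barrier, and if $R\neq A$, then so is $(Q,R)$. In either case $Q=\ker\chi$ for a nonzero homomorphism $\chi\colon A\to k$, by Lemma~\ref{prp:Trivial}. Then $A/Q$ has no zero divisors, so $L,R\subseteq Q$, and both pairs are barriers. Now apply Lemma~\ref{prp:Trivial} to both, noting that $\chi$ is determined by its kernel.

(3). Let $R'$ be the right ideal generated by $\fq A$ and by all $v'$ that occur in a zero pair $(u',v')$ with $u'v\notin Q$. We first show that $R\subseteq R'$. The map $\psi(a,b):=(av+Q)\otimes(b+R')$ preserves zero-products. Let $(u',v')$ be admissible with $u'v\in Q$. Since $Q$ is prime, there is $y\in\gen{u'}$ with $u'yv\notin Q$. By Lemma~\ref{prp:Transfer}, $\psi(u'y,v')=\psi(u',yv')=0$, and so $v'\in R'$.

By~(2), we have $A=R+vA$. Thus $c=r+vb+\sum_{i=1}^nv_i'b_i$, where $r\in\fq A$, $b,b_i\in A^1$, and the $(u_i',v_i')$ are zero pairs with $u_i'v\notin Q$. By Proposition~\ref{prp:Key}, the ideal $J:=\gen{v}^2\gen{u_1'v}\cdots\gen{u_n'v}$ has the required property.
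\end{proof}

The assumptions of Proposition~\ref{prp:Local} also hold for the opposite algebra. We may therefore use the left-right mirror image of each of its consequences.

\section{Algebras over fields}
\label{sec:Field}

Throughout this section, $K$ is a field. We prove Theorem~\ref{thm:IntroField} in a slightly stronger form and give two applications.

\begin{thm}\label{prp:Field}
Let $A$ be a $K$-algebra with enough primes. Then the following are equivalent:
\begin{enumerate}
\item $A$ is zero-product balanced;
\item every commutator is a sum of square-zero elements, and every two-sided barrier is trivial;
\item every commutator is weakly transferrable, and every two-sided barrier is trivial.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemmas~\ref{prp:Necessary} and~\ref{prp:SquareZero}, (1) implies~(2) and (2) implies~(3). Assume~(3). Fix a prime ideal $Q$, and consider the sub-bimodule
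\[
N:=\{\mu\in M:\mu J=0\text{ for some $Q$-large ideal }J\}.
\]
We show that $\Delta\subseteq N$, using Proposition~\ref{prp:Local} with $\fq=0$.

\textbf{Claim:} \emph{We have $L_Q\,\delta(A)\subseteq N$.}

Fix $c\in A\setminus Q$. For each $l\in L_Q$, Proposition~\ref{prp:Local}(3) provides $Q$-large ideals $I,J$ with $l\delta(I)cJ=0$: write $l$ in terms of finitely many generators of $L_Q$, and multiply the corresponding ideals. Let $b\in A$. Then $lb\in L_Q$ by Proposition~\ref{prp:Local}(1), so we can choose $I$ and $J$ that work for both $l$ and $lb$. For $y\in I$ and $j\in J$, we get
\[
l\delta(b)\,ycj=l\delta(by)cj-lb\,\delta(y)cj=0.
\]
Since the ideal $IcJ$ is $Q$-large, the claim follows.

If $L_Q=A$, then $\Delta\subseteq N$. Otherwise $Q=\ker\chi$ as in Proposition~\ref{prp:Local}(2). Let $a,b\in A$ and $s\in R_Q$. By the mirror image of the claim, there is $e\in A$ with $\chi(e)=1$ and $e\delta(b)s=0$. Since $a-ae\in L_Q$, we obtain $a\delta(b)s=(a-ae)\delta(b)s\in N$. Thus $A\delta(A)R_Q\subseteq N$.

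Now fix $a,c\in A$, and define $D\colon A\to M/N$ by $D(b):=a\delta(b)c+N$. Using that $ab-\chi(b)a\in L_Q$ and $b'c-\chi(b')c\in R_Q$, we get
\[
D(bb')=\chi(b')D(b)+\chi(b)D(b') \qquad (b,b'\in A).
\]
If $uv=0$ and $\chi(v)\neq0$, then $\chi(u)=0$, and this formula gives $D(u)=0$ and then $D(Au)=0$. Hence $D$ vanishes on $L_Q$. For $b\in A$ and $e$ with $\chi(e)=1$, it follows that
\[
0=D\big(eb-\chi(b)e\big)=D(b).
\]
So $\Delta\subseteq N$ in this case as well.

Let $\omega\in\Delta$. We have shown that the ideal $\{x\in A:\omega A^1x=0\}$ lies in no prime ideal, so it equals $A$. Thus $\Delta A=0$. Since $A=A^2$, we have $\Delta=\Delta A=0$.
\end{proof}

\begin{cor}\label{prp:NoCharacters}
Let $A$ be a unital $K$-algebra without characters. Then the following are equivalent:
\begin{enumerate}
\item $A$ is zero-product balanced as a $K$-algebra;
\item $A$ is zero-product balanced as a ring;
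\item every commutator is a sum of square-zero elements, and for all maximal ideals $P,Q$ there are $u\notin P$ and $v\notin Q$ with $uv=0$.
\end{enumerate}
\end{cor}
\begin{proof}
The second part of~(3) says that there is no two-sided barrier. Since no barrier in $A$ is trivial, (1) implies~(3). Condition~(3) does not involve scalars, so it implies~(2) by Theorem~\ref{prp:Field}, applied over the prime field of $K$. Finally, (2) implies~(1) by \cite[Proposition~2.9]{GT}.
\end{proof}

For some algebras, the condition on commutators need not be checked.

\begin{cor}\label{prp:Integral}
Let $K$ be infinite, and let $A$ be a unital $K$-algebra that is integral over its center. Then $A$ is zero-product balanced if and only if every two-sided barrier is trivial.
\end{cor}
\begin{proof}
It suffices to show that every $x\in A$ is weakly transferrable. Let $p(T)=T^n+zT^{n-1}+\cdots$ be a polynomial with central coefficients such that $n\geq2$ and $p(x)=0$. Then $p(T)=(T-x)q(T)$ with $q(T)=T^{n-1}+(x+z)T^{n-2}+\cdots$. For a zero pair $(u,v)$, we get $u(t-x)\otimes q(t)v\in Z_2(A)$ for all $t\in K$. Since $K$ is infinite, the coefficient $u\otimes(x+z)v-ux\otimes v$ of $t^{n-1}$ lies in $Z_2(A)$. So does $u\otimes zv$, and the result follows.
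\end{proof}

\section{Algebras over Noetherian rings}
\label{sec:Noetherian}

Throughout this section, $K$ is a unital, commutative, Noetherian ring. For a unital $K$-algebra $A$, we write $A_{\mathrm{ab}}$ for its largest commutative quotient. The module of K\"ahler differentials $\Omega_{A_{\mathrm{ab}}/K}$ vanishes if and only if every $K$-linear derivation from $A$ into a symmetric bimodule is zero. Here a bimodule is \emph{symmetric} if the left and right actions agree.

We will use two remarks on localization. First, let $X$ be a nonzero $K$-module, and let $\fq$ be minimal among the primes with $X_\fq\neq0$. Then every element of $X_\fq$ is annihilated by a power of $\fq$. Second, each zero pair in $A_\fq$ comes from a zero pair in $A$, up to invertible scalars. Hence $Z_2(A_\fq)=Z_2(A)_\fq$, and the formation of $\Delta$ commutes with localization at $\fq$.

\begin{prp}\label{prp:Unramified}
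If $A$ is a unital, zero-product balanced $K$-algebra, then $\Omega_{A_{\mathrm{ab}}/K}=0$.
\end{prp}
\begin{proof}
We may assume that $A$ is commutative. Suppose that $\Omega:=\Omega_{A/K}$ is nonzero. After localizing, $K$ is local with maximal ideal $\fq$, and every element of $\Omega$ is annihilated by a power of $\fq$. Choose a maximal ideal $Q$ of $A$ with $\Omega_Q\neq0$. Then $\fq A\subseteq Q$.

By Theorem~\ref{prp:Idempotents}, $A/\fq A$ is spanned by idempotents over $K/\fq$, and so $A_Q/\fq A_Q=K/\fq$. Therefore $\widehat{A}:=\varprojlim A_Q/\fq^nA_Q$ is a quotient of the completion of $K$, and in particular it is Noetherian. It acts on $\Omega_Q$. Since some finite product of prime ideals of $\widehat{A}$ is zero, there is a prime ideal $\fp$ of $\widehat{A}$ such that $X:=\Omega_Q/\fp\Omega_Q$ is nonzero.

If $uv=0$ in $A$, then $u$ or $v$ maps into $\fp$, so $u\,dv=-v\,du$ vanishes in $X$. Thus the map $(a,b)\mapsto a\,db\in X$ preserves zero-products. As $A$ is zero-product balanced, we get $db=b\,d1=0$ in $X$ for all $b\in A$. These elements generate $X$ over $A_Q$, which is a contradiction.
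\end{proof}

\begin{thm}\label{prp:Noetherian}
A unital $K$-algebra $A$ is zero-product balanced if and only if the following hold:
\begin{enumerate}
\item every commutator in $A$ is a sum of square-zero elements;
\item every two-sided barrier in $A$ is trivial;
\item $\Omega_{A_{\mathrm{ab}}/K}=0$.
\end{enumerate}
\end{thm}
\begin{proof}
The conditions are necessary by Lemma~\ref{prp:Necessary} and Proposition~\ref{prp:Unramified}.

Conversely, assume (1)--(3), and suppose that $\Delta\neq0$. The three conditions pass to $A_\fq$ for every prime $\fq$ of $K$; for~(2), note that a barrier in $A_\fq$ is the localization of its preimage in $A$. We may therefore assume that $K$ is local with maximal ideal $\fq$, and that every element of $\Delta$ is annihilated by a power of $\fq$. In particular, each $r\in\fq A$ acts locally nilpotently on $\Delta$, from either side.

Choose $0\neq\omega\in\Delta$, and a maximal ideal $Q$ containing $\{x\in A:\omega Ax=0\}$. Then $\fq A\subseteq Q$, so Proposition~\ref{prp:Local} applies. Set
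\[
N:=\{\mu\in\Delta:\mu J=0\text{ for some $Q$-large ideal }J\},\qquad X:=\Delta/N.
\]
Since $\omega\notin N$, we have $X\neq0$.

\textbf{Claim 1:} \emph{For every zero pair $(u,v)$ with $v\notin Q$, there is a $Q$-large ideal $J$ with $u\delta(\gen{v})J=0$.}

Take $r$ and $J$ from Proposition~\ref{prp:Local}(3) for $c=1$. For $\mu\in u\delta(\gen{v})$ and $j\in J$ we get $\mu j=\mu rj=\cdots=\mu r^nj$, which is zero for large $n$.

\textbf{Claim 2:} \emph{We have $L_Q\Delta\subseteq N$.}

Let $(u,v)$ be a zero pair with $v\notin Q$. By Proposition~\ref{prp:Local}(2), we can write $1=l+z+r$ with $l\in L_Q$, $z\in\gen{v}$ and $r\in\fq A$. By Claim~1, there are $Q$-large ideals $I,J$ with $l\delta(I)J=0$ and $u\delta(\gen{v})J=0$. Let $a\in A$, $y\in I$ and $j\in J$. Then
\[
uaz\,\delta(y)j=u\delta(azy)j-u\delta(az)yj=0,
\]
and hence $ua(1-r)\delta(y)j=0$. This holds for all $a$, so $ua\delta(y)j=uar^n\delta(y)j$ for all $n$, and therefore $ua\delta(y)j=0$. For $b\in A$, we obtain
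\[
ua\delta(b)\,yj=ua\delta(by)j-uab\,\delta(y)j=0.
\]
Thus $ua\delta(b)\in N$, which proves the claim.

So $L_QX=0$. If $L_Q+\fq A=A$, then some $r\in\fq A$ acts as the identity on $X$, which forces $X=0$. We are therefore in the second case of Proposition~\ref{prp:Local}(2). In particular, $L_Q,R_Q\subseteq Q$, and $A=K1+L_Q+\fq A=K1+R_Q+\fq A$. Iterating, we get
\[
A=K1+L_Q+\fq^nA=K1+R_Q+\fq^nA \qquad (n\geq1).
\]

Given $a\in A$ and $\mu\in X$, choose $n\geq 1$ with $\fq^n\mu=0$, and $\kappa\in K$ with $a-\kappa\in L_Q+\fq^nA$. Then $a\mu=\kappa\mu$. If $a\notin Q$, then $\kappa$ is invertible. Hence elements outside $Q$ act injectively on $X$ from the left.

By the mirror image of Claim~2, each element of $\Delta R_Q$ is annihilated from the left by an element outside $Q$. It follows that $XR_Q=0$. Arguing as above, we see that elements outside $Q$ also act injectively on $X$ from the right. Thus $Xu=0$ whenever $uv=0$ and $v\notin Q$, that is, $XL_Q=0$. For $a$, $\mu$ and $\kappa$ as before, we now get $\mu a=\kappa\mu=a\mu$.

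So $X$ is a symmetric bimodule, and it is generated by the image of the derivation induced by $\delta$. By~(3), $X=0$. This is a contradiction.
\end{proof}

We now make the result explicit for commutative rings. The case of domains is treated in \cite[Section~6]{GT}.

\begin{cor}\label{prp:CommRings}
A unital, commutative ring $A$ is zero-product balanced if and only if, for every prime ideal $P$, the ring $A_P$ is isomorphic to $\QQ$, to $\ZZ_{(p)}$, or to $\ZZ/p^n\ZZ$, for some prime number $p$ and some $n\geq1$.
\end{cor}
\begin{proof}
Assume that $A$ is zero-product balanced, and set $B:=A_P$. The derivation $\delta$ associated with $B$ vanishes on the image of $A$, and hence on $B$. So $B$ is zero-product balanced. If $B$ contains $\QQ$, then $B=\QQ$ by Theorem~\ref{prp:Idempotents}. Otherwise $B$ is a $\ZZ_{(p)}$-algebra with $p$ not invertible, and $B/pB=\FF_p$ by the same theorem. If $p$ is nilpotent, then $B\cong\ZZ/p^n\ZZ$ for some $n$.

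Suppose that $p$ is not nilpotent, and set $D:=\bigcap_np^nB$. Then $B/D$ embeds into the $p$-adic integers. It is a zero-product balanced domain, so $(B/D)\otimes\QQ=\QQ$, and thus $B/D=\ZZ_{(p)}$. Hence $B=\ZZ_{(p)}\oplus D$ and $D=pD$.

The algebra $B\otimes\QQ$ is spanned by idempotents, and hence so is its ideal $D\otimes\QQ$. Each idempotent of this ideal is the image of some $e\in D$. Then $e(1-e)$ is a torsion element, and so is $e$, because $1-e$ is invertible. Thus $D$ is a $p$-divisible $p$-torsion group, which implies $D^2=0$. The projection $B\to D$ is then a derivation, so $D=0$ by Proposition~\ref{prp:Unramified}.

Conversely, assume that the localizations are as stated. Conditions (1) and (3) of Theorem~\ref{prp:Noetherian} hold, the latter because K\"ahler differentials commute with localization. Let $(L,R)$ be a barrier, and let $\mathfrak{P}$ be a prime ideal of $T:=A/L\otimes_\ZZ A/R$. It suffices to show that the two natural maps $A\to T_{\mathfrak{P}}$ agree.

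Let $P\supseteq L$ and $P'\supseteq R$ be the two preimages of $\mathfrak{P}$ in $A$. They have the same residue characteristic. No product of an element outside $P$ and an element outside $P'$ is zero, so $P\cap P'$ contains a prime ideal $P_0$. The domain $A/P_0$ is a finite prime field or a subring of $\QQ$, so its prime ideals are determined by their residue characteristics. Hence $P=P'$. Both maps therefore factor through $A_P$, which admits at most one unital homomorphism to $T_{\mathfrak{P}}$.
\end{proof}

\section{Simple algebras}
\label{sec:Simple}

Throughout this section, $K$ is a field. For simple algebras, we show that the condition on commutators can be replaced by the absence of one-sided barriers.

\begin{thm}\label{prp:Simple}
Let $A$ be a noncommutative, simple $K$-algebra, not necessarily unital. Then the following are equivalent:
\begin{enumerate}
\item $A$ is zero-product balanced;
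\item every commutator in $A$ is a sum of square-zero elements;
\item $A$ has no barrier.
\end{enumerate}
\end{thm}
\begin{proof}
If (2) holds, then $A$ has zero divisors, so $(0,0)$ is not a barrier. Hence (1) and (2) are equivalent by Theorem~\ref{prp:Field}. Since $A=A^2$ and $A$ has no characters, no barrier is trivial by Lemma~\ref{prp:Trivial}. Thus (1) implies~(3).

Assume~(3). We work in $M':=M/\{\mu:\mu A=0\}$, where $\mu A=0$ implies $\mu=0$ because $A=A^2$. It suffices to find a linear map $\lambda\colon A\to M'$ with $amb=\lambda(ab)$ for all $a,b\in A$, since then $\Delta=\Delta A=0$. Note that two bimodule maps $A\to M'$ are equal as soon as they agree at one nonzero element.

Let $\alpha=(u_\alpha,v_\alpha),\beta,\gamma,\ldots$ denote zero pairs with both entries nonzero. The element $v_\beta au_\beta$ has square zero for every $a\in A^1$, so Lemma~\ref{prp:SquareZero} gives
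\begin{equation}\label{eq:GPI}
(u_\alpha mv_\beta)\,a\,(u_\beta v_\alpha)=(u_\alpha v_\beta)\,a\,(u_\beta mv_\alpha).
\end{equation}
Call $\alpha$ and $\beta$ \emph{adjacent} if $u_\alpha v_\beta\neq0$ and $u_\beta v_\alpha\neq0$. In this case there is a unique bimodule map $\lambda_{\alpha\beta}\colon A\to M'$ with $\lambda_{\alpha\beta}(u_\alpha v_\beta)=u_\alpha mv_\beta$. Indeed, if $\sum_ia_iu_\alpha v_\beta b_i=0$, then by \eqref{eq:GPI} the element $\sum_ia_iu_\alpha mv_\beta b_i$ is annihilated from the right by $\gen{u_\beta v_\alpha}=A$. Further, \eqref{eq:GPI} shows that $\lambda_{\alpha\beta}=\lambda_{\beta\alpha}$.

\textbf{Claim:} \emph{If $\beta$ and $\gamma$ are adjacent to $\alpha$, then $\lambda_{\alpha\beta}=\lambda_{\alpha\gamma}$.}

If $u_\beta v_\gamma=0$, then $\varepsilon:=(u_\beta,v_\gamma)$ is a zero pair adjacent to $\alpha$, and $\lambda_{\beta\alpha}=\lambda_{\varepsilon\alpha}=\lambda_{\alpha\varepsilon}=\lambda_{\alpha\gamma}$. The case $u_\gamma v_\beta=0$ is analogous. So assume that $\beta$ and $\gamma$ are adjacent. Choose $x\in v_\beta Au_\beta$ and $y\in v_\gamma Au_\gamma$ such that $s:=u_\alpha xyv_\alpha$ is nonzero, and set $t:=u_\alpha yxv_\alpha$. Since $x^2=y^2=0$, we have $[[m,x],y]\in W$. Thus
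\[
0=u_\alpha(mxy-xmy-ymx+yxm)v_\alpha=\lambda_{\alpha\beta}(s+t)-\lambda_{\beta\gamma}(s+t).
\]
Exchanging the roles of $\beta$ and $\gamma$, we also get $\lambda_{\alpha\gamma}(s+t)=\lambda_{\beta\gamma}(s+t)$. This proves the claim if $s+t\neq0$. If $s+t=0$, then $(u_\alpha,(xy+yx)v_\alpha)$ is a zero pair, and so
\[
0=u_\alpha m(xy+yx)v_\alpha=\lambda_{\alpha\beta}(s)+\lambda_{\alpha\gamma}(t)=\lambda_{\alpha\beta}(s)-\lambda_{\alpha\gamma}(s).
\]
The claim follows.

Fix $\alpha$. The elements $u_\beta$ with $u_\alpha v_\beta\neq0$ generate $A$ as a left ideal, since otherwise this left ideal and the right annihilator of $u_\alpha$ would form a barrier. As $Av_\alpha\neq0$, some $\beta$ is adjacent to $\alpha$. Set $\lambda_\alpha:=\lambda_{\alpha\beta}$. For each of the above generators we have $u_\beta mv_\alpha=\lambda_\alpha(u_\beta v_\alpha)$, either by the claim or because both sides vanish. Together with the symmetric argument, this gives
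\[
amv_\alpha=\lambda_\alpha(av_\alpha)\quad\text{and}\quad u_\alpha ma=\lambda_\alpha(u_\alpha a)\qquad(a\in A).
\]

In particular, $\lambda_\alpha$ is determined by $u_\alpha$ alone, and also by $v_\alpha$ alone. Given any $\alpha$ and $\beta$, if $u_\alpha v_\beta\neq0$, then $\lambda_\alpha$ and $\lambda_\beta$ agree at this element. If $u_\alpha v_\beta=0$, then both equal $\lambda_{(u_\alpha,v_\beta)}$. So all $\lambda_\alpha$ are equal to one map $\lambda$. Finally, the elements $v_\alpha$ generate $A$ as a right ideal, because there is no barrier of the form $(0,R)$. Hence $amb=\lambda(ab)$ for all $a,b\in A$.
\end{proof}

\begin{cor}\label{prp:Goldie}
Let $A$ be a unital, simple ring that is left and right Goldie, for example left and right Noetherian. If $A$ is not a domain, then $A$ is zero-product balanced, and every commutator in $A$ is a sum of square-zero elements.
\end{cor}
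\begin{proof}
We view $A$ as an algebra over its prime field. By Goldie's theorem, $A$ is a left and right order in $S=M_n(D)$, for a division ring $D$ and some $n\geq2$. Suppose that $(L,R)$ is a barrier. The elements of $A$ that have rank one in $S$ span a nonzero ideal, so there are such elements $u\notin L$ and $v'\notin R$. Then $uv'\neq0$.

Choose $0\neq v\in A$ with $uv=0$. Then $v\notin v'S$, since otherwise $vS=v'S$ and $uv'=0$. Clearing denominators, we find $u'\in A$ with $u'v'=0$ and $u'v\neq0$. As $(L,R)$ is a barrier, we have $v\in R$ and $u'\in L$.

Let $x\in v'Au'$. Then $(u-ux,v+xv)$ is a zero pair, and $u-ux\notin L$. Hence $xv\in R$. Thus $R$ contains $v'Au'vA=v'A$, which contradicts $v'\notin R$. Now apply Theorem~\ref{prp:Simple}.
\end{proof}

\section{Examples and a question}
\label{sec:Examples}

We first show that each of the conditions in Theorems~\ref{thm:IntroField} and~\ref{thm:IntroNoeth} is needed.

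\begin{exa}
A proper field extension of a field $K$ has no nonzero commutators, and $(0,0)$ is a nontrivial barrier in it. If the extension is finite and separable, then it also has no nonzero K\"ahler differentials. So the condition on barriers cannot be omitted.

By \cite{CLP}, there is a simple ring with zero divisors in which some commutator is not a sum of nilpotent elements. Viewed as an algebra over its prime field, it has enough primes, no two-sided barrier, and no nonzero commutative quotient. So the condition on commutators does not follow from the others in Theorem~\ref{thm:IntroField}.
\end{exa}

\begin{exa}
Let $A=\ZZ\oplus D$, where $D=\QQ/\ZZ$ is an ideal with $D^2=0$. The projection $A\to D$ is a nonzero derivation, so $A$ is not zero-product balanced as a ring. Nevertheless, every barrier $(L,R)$ is trivial.

To see this, it suffices to show that $d\otimes1=0=1\otimes d$ in $A/L\otimes_\ZZ A/R$ for all $d\in D$. If $L$ or $R$ contains a nonzero integer, then this group has finite exponent, and we use that $D$ is divisible. Otherwise $D\subseteq L\cap R$, because each $d\in D$ is annihilated by a nonzero integer. So the condition on K\"ahler differentials cannot be omitted from Theorem~\ref{thm:IntroNoeth}.
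\end{exa}

The next example shows that Theorem~\ref{thm:IntroField} fails without enough primes.

\begin{exa}
Let $F$ be a proper field extension of a field $K$, and let $\tau\colon F\to K$ be a nonzero linear functional. Consider the commutative, nilpotent $K$-algebra
\[
A:=tF[t]\,\big/\,\big(t^3\ker\tau+t^4F[t]\big).
\]
Write $a_1,a_2\in F$ for the coefficients of $t$ and $t^2$ in $a\in A$, and set $\varphi(a,b):=\tau(a_1b_2)$. If $ab=0$, then $a_1b_1=0$ and $\tau(a_1b_2+a_2b_1)=0$, so $\varphi(a,b)=0$. On the other hand, $\varphi(ft,t\cdot t)=\tau(f)$ and $\varphi(ft\cdot t,t)=0$ for $f\in F$. Hence $A$ is not zero-product balanced.

Let $(L,R)$ be a barrier. Since $A$ is nilpotent, $L+A^2\neq A$, so there are linearly independent $f_1,f_2\in F$ with $f_it\notin L$. Then $gt^2\in R$ whenever $\tau(f_1g)=0$ or $\tau(f_2g)=0$. These two hyperplanes span $F$, and so $A^2\subseteq R$. Likewise $A^2\subseteq L$. Thus every barrier in $A$ is trivial.
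\end{exa}

Theorems~\ref{prp:Idempotents} and~\ref{prp:Simple} and Corollary~\ref{prp:Integral} give classes in which barriers alone decide whether an algebra is zero-product balanced. We do not know whether this is true in general once one-sided barriers are taken into account.

\begin{qst}
Let $A$ be a unital algebra over a field in which every barrier, two-sided or not, is trivial. Is every commutator in $A$ a sum of square-zero elements?
\end{qst}

\end{document}
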